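\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Zcat}{\underline{Z}^2}

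\title[$K$-theory and the twist]{On the dependence of the $K$-theory of higher-rank-graph $C^*$-algebras on the twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how far the $K$-theory of a twisted higher-rank-graph $C^*$-algebra is
independent of the twisting cocycle. The rational $K$-theory never depends on the cocycle,
and in general nothing more can be said: for each $k \ge 5$ and each pair of ranks, there is
a single $k$-graph whose twisted algebras run through all stable UCT Kirchberg algebras with
$K$-groups of those ranks. This fails for $k \le 4$. The $K$-groups already depend on the
cocycle for a $3$-graph with two vertices. A variant of this example shows that the
$K$-theory of an untwisted $3$-graph algebra is not determined by the skeleton.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Kumjian and Pask \cite{KP} associated a $C^*$-algebra $C^*(\Lambda)$ to each row-finite
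$k$-graph $\Lambda$ with no sources. Kumjian, Pask and Sims \cite{KPS3,KPS4} deformed its
defining relations by a $\TT$-valued $2$-cocycle $c$, and obtained a family of algebras
$C^*(\Lambda,c)$ that includes the noncommutative tori.

Following Elliott's treatment of those tori \cite{Ell}, they proved in
\cite[Theorem~5.4]{KPS5} that $K_*(C^*(\Lambda,c)) \cong K_*(C^*(\Lambda))$ whenever $c$ is
the exponential of a real cocycle. Gillaspy \cite{Gil} extended this to pairs of homotopic
cocycles. There are now versions for finitely aligned graphs \cite{SWW}, ample groupoids
\cite{Bon}, product systems \cite{FGS} and self-similar actions \cite{MS}. Fletcher,
Gillaspy and Sims \cite{FGS} showed that for $k=2$ no hypothesis on $c$ is needed. All of
these results rest on a continuous deformation, and they leave open whether the $K$-theory
of $C^*(\Lambda,c)$ can depend on $c$ at all.

In this paper we show that it can, and we identify what is preserved. Two pairs of
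countable abelian groups occur as the $K$-groups of two twisted algebras of one higher-rank
graph \emph{if and only if} they are rationally isomorphic.

In Section~\ref{sec:invariance} we prove that $K_*(C^*(\Lambda,c)) \otimes \QQ$ is
independent of $c$ for every $\Lambda$. We also prove that if $c^n$ is an exponential, then
$K_*(C^*(\Lambda,c))$ and $K_*(C^*(\Lambda))$ agree after inverting $n$
(Theorem~\ref{thm:invariance}). The case $n=1$ is the theorem of \cite{KPS5}, which we use
in Gillaspy's form. Instead of deforming the cocycle, we make it a coboundary by introducing
coefficients. The use of $\mathrm{II}_1$ factors for this purpose is borrowed from the work
of Antonini, Azzali and Skandalis on flat bundles \cite{AAS}. For the rational $K$-theory of
untwisted ample groupoids, see \cite{PY}.

In Section~\ref{sec:cones} we show how to realise mapping cones in $KK$-theory as twisted
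$k$-graph algebras. In Section~\ref{sec:moore} we construct a $2$-graph with $K$-groups
$\ZZ$ and $\QQ/\ZZ$ for which every element of $\Ext(\QQ/\ZZ,\ZZ)$ comes from a gauge-type
automorphism. The model is the action of flat line bundles on the $K$-homology of a Moore
space.

In Section~\ref{sec:K} we prove our main result, Theorem~\ref{thm:main}. For $k\ge5$, the
twists of one $k$-graph realise \emph{all} pairs of countable abelian groups of prescribed
ranks, and the bound $5$ is optimal. The algebras can all be taken to be Kirchberg algebras
(Corollary~\ref{cor:kirchberg}). We also give finite examples in rank $3$, the least rank
possible. In one of them the $K$-theory depends on the cocycle. In another it depends on the
factorisation rules, a possibility left open in \cite{BOS,FGS}. It follows that Matui's HK
conjecture fails for $3$-graph groupoids. That conjecture holds for $k \le 2$ \cite{FKPS},
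and is known to fail for other kinds of groupoid \cite{Sca,Dee}.

\subsection*{Background and notation}
We use the notation of \cite{KPS5}. All $k$-graphs are countable and row-finite, and have no
sources unless they are still under construction. A $k$-graph has \emph{no sinks} if each
vertex is the source of an edge of each degree $e_i$. It is \emph{strongly connected} if
$v\Lambda w \ne \emptyset$ for all vertices $v,w$. For any small category $\Sigma$, we write
$\Zcat(\Sigma,\TT)$ for the group of normalised $2$-cocycles. A cocycle and its pullbacks
along functors are denoted by the same letter. A cocycle is \emph{exponential} if it equals
$e^{\imath\sigma}$ for a real cocycle $\sigma$. The \emph{rank} of an abelian group $G$ is
$\dim_\QQ G\otimes\QQ$, and $G^{(J)}$ is the direct sum of copies of $G$ indexed by $J$. We
put $\NN_+ = \NN\setminus\{0\}$.

Every $C^*(\Lambda,c)$ is nuclear and satisfies the UCT, and the gauge-invariant uniqueness
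theorem holds for it \cite[Corollaries 8.7 and 7.7]{KPS4}. We write $\simeq$ for
$KK$-equivalence, and form mapping cones in the triangulated category $KK$ \cite{MN}.

Let $F = \bigoplus_{v\in\Lambda^0}\Kk(\ell^2(\Lambda v))$, with matrix units
$\theta_{\lambda,\mu}$. Each cocycle $c$ gives an action of $\NN^k$ on $F$ by endomorphisms:
\[
\Phi^c_m(\theta_{\lambda,\mu}) = \sum_{\nu\in s(\lambda)\Lambda^m}
 c(\lambda,\nu)\overline{c(\mu,\nu)}\,\theta_{\lambda\nu,\mu\nu}.
\]
The direct limit of $F$ under these maps is $C^*(\Lambda\times_d\ZZ^k,c)$ (see
\cite[\S4.1]{Gil}), and it carries an induced action of $\ZZ^k$. By \cite[Lemma~5.2]{KPS5},
$C^*(\Lambda,c)$ is a full corner of the crossed product, and $s_v$ corresponds to
$\theta_{v,v}$.

For any action of $\ZZ^k$, filtering the mapping torus by the skeleta of $\TT^k$ gives
Kasparov's spectral sequence \cite[\S6.10]{Kas}, which is natural for equivariant
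homomorphisms. In our situation we denote it by $E^r(c)$. It converges to
$K_*(C^*(\Lambda,c))$. Evans' calculation of its $E^2$ term \cite[\S3]{Eva} uses only the
action on $K_0(F)=\ZZ\Lambda^0$, so it applies to every $c$. The odd rows vanish, and each
even row is the homology $\Hh_*=\Hh_*(\Lambda)$ of the Koszul complex
$\bigwedge^*\ZZ^k\otimes\ZZ\Lambda^0$ of the commuting maps
$v\mapsto v-\sum_{e\in v\Lambda^{e_i}}s(e)$. We use the following consequences.
\begin{itemize}
\item The only possible differentials are the $d^r:E^r_p\to E^r_{p-r}$ with $r\ge3$ odd.
\item The group $K_j$ has an increasing filtration with subquotients $E^\infty_p$, where
$p\equiv j \pmod 2$. The subgroup $E^\infty_0 \subseteq K_0$ is generated by the $[s_v]_0$.
\item The group $\Hh_k$ is free, and $\Hh_p=0$ for $p>k$.
\end{itemize}
By \cite[Proposition~7.6]{FKPS}, $\Hh_*(\Lambda)$ is the homology of the path groupoid of
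$\Lambda$.

\section{Trivialising a cocycle with coefficients}\label{sec:invariance}

\begin{lem}\label{lem:coefficients}
Let $\Lambda$ be a $k$-graph, let $c,\omega\in\Zcat(\Lambda,\TT)$, and let $N$ be a unital
$C^*$-algebra. Suppose that we are given
\begin{enumerate}
\item unital inclusions $N\subseteq D_v$, $v\in\Lambda^0$, inducing isomorphisms in
$K$-theory;
\item homomorphisms $\beta_\nu:D_{r(\nu)}\to D_{s(\nu)}$, $\nu\in\Lambda$, fixing $N$
pointwise, with $\beta_v=\id$ and $\beta_{\nu'}\beta_\nu=\beta_{\nu\nu'}$; and
\item unitaries $w_{\lambda,\mu}\in D_v$, $\lambda,\mu\in\Lambda v$, commuting with $N$,
such that $w_{\lambda,\mu}w_{\mu,\nu}=w_{\lambda,\nu}$ and
$\beta_\nu(w_{\lambda,\mu})=\omega(\lambda,\nu)\overline{\omega(\mu,\nu)}\,
w_{\lambda\nu,\mu\nu}$.
\end{enumerate}
Then there is an isomorphism
$K_*(C^*(\Lambda,c)\otimes N)\cong K_*(C^*(\Lambda,c\omega)\otimes N)$ preserving each
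$[s_v\otimes1]_0$. Moreover, the identity map on $E^2$ terms extends to an isomorphism
between the spectral sequences of $\Phi^c\otimes\id_N$ and $\Phi^{c\omega}\otimes\id_N$.
\end{lem}

\begin{proof}
Let $\NN^k$ act on $F_D=\bigoplus_v\Kk(\ell^2(\Lambda v))\otimes D_v$ by
\[
\Psi_m(\theta_{\lambda,\mu}\otimes x)=\sum_{\nu\in s(\lambda)\Lambda^m}
c(\lambda,\nu)\overline{c(\mu,\nu)}\,\theta_{\lambda\nu,\mu\nu}\otimes\beta_\nu(x).
\]
Let $j:F\otimes N\to F_D$ be the inclusion, and define $j':F\otimes N\to F_D$ by
$j'(\theta_{\lambda,\mu}\otimes x)=\theta_{\lambda,\mu}\otimes w_{\lambda,\mu}x$.
By (2) and (3), $j'$ is a homomorphism, and
\[
\Psi_m\circ j=j\circ(\Phi^c_m\otimes\id),\qquad
\Psi_m\circ j'=j'\circ(\Phi^{c\omega}_m\otimes\id).
\]
The maps $j$ and $j'$ agree on the full corner $\bigoplus_v\theta_{v,v}\otimes N$, and carry
it into the full corner $\bigoplus_v\theta_{v,v}\otimes D_v$. So $j_*=j'_*$, and this is an
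isomorphism by~(1). On direct limits we obtain two $\ZZ^k$-equivariant homomorphisms with a
common codomain, each an isomorphism in $K$-theory. By \cite[Theorem~5.1]{KPS5} they induce
isomorphisms on the $K$-theory of the crossed products. They also induce isomorphisms of
spectral sequences, which agree on $E^2$ because $j_*=j'_*$.
\end{proof}

\begin{thm}\label{thm:invariance}
Let $\Lambda$ be a row-finite $k$-graph with no sources, and let
$c,c'\in\Zcat(\Lambda,\TT)$.
\begin{enumerate}
\item For each $r\ge2$, the spaces $E^r(c)\otimes\QQ$ and $E^r(c')\otimes\QQ$ are the same
subquotient of $\Hh_*\otimes\QQ$, with the same differential. In particular,
\[
K_*(C^*(\Lambda,c))\otimes\QQ\cong K_*(C^*(\Lambda,c'))\otimes\QQ .
\]
\item If $n\ge1$ and $(c'\bar c)^n$ is exponential, then
\[
K_*(C^*(\Lambda,c))\otimes\ZZ[1/n]\cong K_*(C^*(\Lambda,c'))\otimes\ZZ[1/n].
\]
\end{enumerate}
Both isomorphisms can be chosen to preserve the classes $[s_v]_0$.
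\end{thm}

\begin{proof}
(1) Put $\omega=c'\bar c$. Let $\mathbb F_v$ be the free group on generators
$u_{\lambda,i}$, where $\lambda\in\Lambda v$ and $i=1,2$. Let $G_v$ be the kernel of the
homomorphism $\mathbb F_v\to\ZZ$ sending every generator to $1$. It is a nonabelian free
group, so its von Neumann algebra $L(G_v)$ is a $\mathrm{II}_1$ factor.

The map $\lambda\mapsto\lambda\nu$ is injective, so there is a normal embedding
$\beta_\nu:L(\mathbb F_{r(\nu)})\to L(\mathbb F_{s(\nu)})$ with
$\beta_\nu(u_{\lambda,i})=\omega(\lambda,\nu)u_{\lambda\nu,i}$. The cocycle identity gives
\[
\beta_{\nu'}\beta_\nu(u_{\lambda,i})=\omega(\nu,\nu')\,\beta_{\nu\nu'}(u_{\lambda,i}),
\]
so $\beta_{\nu'}\beta_\nu=\beta_{\nu\nu'}$ on $L(G_{r(\nu)})$. Fix a $\mathrm{II}_1$ factor
$N$. Put $D_v=L(G_v)\mathbin{\overline\otimes}N$ and
$w_{\lambda,\mu}=u_{\lambda,1}u_{\mu,1}^*\otimes1$, and use the maps $\beta_\nu\otimes\id$.
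A $\mathrm{II}_1$ factor has $K_1=0$, and its trace identifies $K_0$ with $\RR$. Hence
Lemma~\ref{lem:coefficients} applies.

The subquotients $J$ of the filtered mapping torus are nuclear, and the product maps
$K_*(J)\otimes K_0(N)\to K_*(J\otimes N)$ are compatible with six-term sequences. Since
$\RR$ is flat, they give a morphism from $E^r(c)\otimes\RR$ to the spectral sequence of
$\Phi^c\otimes\id_N$. It is an isomorphism on $E^1$, because the direct limit of $F$ is AF.
The same holds for $c'$. So the identity on $\Hh_*\otimes\RR$ extends to an isomorphism
$E^r(c)\otimes\RR\cong E^r(c')\otimes\RR$.

Two $\QQ$-linear maps that agree after tensoring with $\RR$ are equal, so the first
assertion follows by induction on $r$. The rational $K$-groups for $c$ and $c'$ therefore
have finite filtrations with the same subquotients. We choose an isomorphism between them
that is the identity on $E_0^\infty\otimes\QQ$.

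(2) Write $(c'\bar c)^n=e^{\imath\sigma}$. By \cite[Theorem~4.1]{Gil}, homotopic cocycles
give isomorphic $K$-groups, with vertex classes preserved. So we may replace $c'$ by
$c'e^{-\imath\sigma/n}$, and assume that $\omega=c'\bar c$ takes values in the group $\mu_n$
of $n$th roots of unity. We may also assume that $n\ge2$.

Let $\gamma$ be the action of $\mu_n$ on $M_n$ by conjugation with the regular
representation. There is a unitary $u\in M_n$ with $\gamma_\zeta(u)=\zeta u$ for all
$\zeta$. Let $A_v=\bigotimes_{\Lambda v\times\NN}M_n$, with the diagonal action, also called
$\gamma$. Let $u_\lambda\in A_v$ be the copy of $u$ in position $(\lambda,0)$. Define
$\beta_\nu:A_{r(\nu)}\to A_{s(\nu)}$ by applying $\gamma_{\omega(\lambda,\nu)}$ to the
factor in position $(\lambda,i)$ and moving it to position $(\lambda\nu,i)$. Then
$\beta_\nu$ commutes with $\gamma$, and
$\beta_{\nu'}\beta_\nu=\beta_{\nu\nu'}\gamma_{\omega(\nu,\nu')}$.

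The fixed-point algebra in $M_n^{\otimes l}$ is the sum of $n$ copies of $M_{n^{l-1}}$, and
every partial embedding into the next stage has multiplicity one. So $A_v^\gamma$ is an AF
algebra with $(K_0,[1])=(\ZZ[1/n],1)$. Now apply Lemma~\ref{lem:coefficients} with
$N=M_{n^\infty}$, $D_v=A_v^\gamma\otimes N$ and
$w_{\lambda,\mu}=u_\lambda u_\mu^*\otimes1$.
\end{proof}

\begin{cor}\label{cor:lowrank}
Let $\Lambda$ be a $k$-graph.
\begin{enumerate}
\item If $k=3$, then $K_1(C^*(\Lambda,c))$ is independent of $c$ up to isomorphism.
\item If $k\le4$, there are no cocycles $c,c'$ with $K_0(C^*(\Lambda,c))\cong\ZZ$ and
$K_0(C^*(\Lambda,c'))\cong\QQ$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The group $K_1$ is an extension of $\ker(d^3:\Hh_3\to\Hh_0)$ by $\Hh_1$. This kernel is
free, and its rank is independent of $c$ by Theorem~\ref{thm:invariance}(1).

(2) Suppose that $c$ and $c'$ exist. The subquotients of $K_0$ are, from the bottom,
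$\Hh_0/d^3(\Hh_3)$, $\Hh_2$, and the free group $\ker(d^3:\Hh_4\to\Hh_1)$. For $c'$ the last
of these is a quotient of $\QQ$, so it vanishes. By Theorem~\ref{thm:invariance}(1) it
vanishes for $c$ as well. Then $\Hh_2$ is a quotient of both $\ZZ$ and $\QQ$, so $\Hh_2=0$.
Hence $\Hh_0/d^3_c(\Hh_3)\cong\ZZ$ and $\Hh_0/d^3_{c'}(\Hh_3)\cong\QQ$. The two subgroups
have torsion-free quotients and the same span in $\Hh_0\otimes\QQ$. So they are equal, which
is a contradiction.
\end{proof}

\section{Labelled graphs and mapping cones}\label{sec:cones}

From now on, $\gamma:x\to y$ means that $r(\gamma)=x$ and $s(\gamma)=y$. Kasparov products
are written from left to right. Matrices are countable and row-finite, and act on the right.
We regard $\NN$ as a category with one object and generating arrow $z$. We write $\II$ for
the category with objects $0,1$ and one non-identity arrow $u:0\to1$.

\begin{dfn}
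Let $C$ be a countable category. A \emph{$C$-graph} is a countable category $\Sigma$ with a
functor $p:\Sigma\to C$ such that
\begin{enumerate}
\item each factorisation of $p(\lambda)$ lifts to a unique factorisation of $\lambda$; and
\item $v\Sigma\cap p^{-1}(\gamma)$ is finite for each object $v$ and each $\gamma\in C$.
\end{enumerate}
A \emph{$C$-labelled graph} is a $1$-graph $E$ with a functor $\ell:E\to C$. Its matrix
$M_E$ has as its $(w,w')$ entry the formal sum $\sum_{f\in wE^1w'}\ell(f)$.
\end{dfn}

Thus $C$-graphs are the row-finite discrete Conduch\'e fibrations of \cite{BY}. The pullback
of a $C$-graph along a functor $C'\to C$ is a $C'$-graph.

If $\Sigma$ is a $(C_1\times\dots\times C_k)$-graph and $E_i$ is $C_i$-labelled, we write
$\Sigma[E_1,\dots,E_k]$ for the pullback of $\Sigma$ to $E_1\times\dots\times E_k$. It is a
row-finite $k$-graph. It has no sources or sinks if every vertex of every $E_i$ carries a
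loop labelled by an identity.

If $\Sigma$ is an $(\NN^{k-1}\times C)$-graph, we write $\Sigma[E]$ for its pullback in the
last coordinate. The \emph{fibre} $\Sigma_x$ over an object $x$ of $C$ is the $(k-1)$-graph
lying over $\NN^{k-1}\times\{x\}$.

The next lemma rests on the familiar description of a $k$-graph algebra as a Cuntz--Pimsner
algebra over a $(k-1)$-graph algebra (see \cite{Fle}).

\begin{lem}\label{lem:cone}
Let $\Sigma$ be an $(\NN^{k-1}\times C)$-graph whose fibres have no sources. Fix
$c\in\Zcat(\Sigma,\TT)$ and put $B_x=C^*(\Sigma_x,c)$. There are classes
$[\gamma]\in KK(B_x,B_y)$, for $\gamma:x\to y$ in $C$, with the following properties.
\begin{enumerate}
\item If $\gamma$ is an identity, then $[\gamma]=1$.
\item The class $[\gamma]$ sends $[s_v]_0$ to
$\sum_{e\in v\Sigma,\ p(e)=(0,\gamma)}[s_{s(e)}]_0$.
\item Let $E$ be a $C$-labelled graph such that each vertex of $\Sigma[E]$ is both the range
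and the source of an edge of degree $e_k$. Put $B=\bigoplus_{w\in E^0}B_{\ell(w)}$. Then
$C^*(\Sigma[E],c)$ is $KK$-equivalent to the cone of $1-[M_E]\in KK(B,B)$, and the map from
$B$ to the cone is the inclusion.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be as in (3). By the gauge-invariant uniqueness theorem, the paths $\lambda$ with
$d(\lambda)_k=0$ generate a copy of $B$ in $C^*(\Sigma[E],c)$. Let $X$ be the closed span of
the $s_eb$ with $d(e)=e_k$ and $b\in B$. For $d(\lambda)_k=0$ and $s(\lambda) = r(e)$,
factorise $\lambda e=e'\lambda'$ with $d(e')=e_k$. Then
\begin{equation}\label{eq:left}
s_\lambda s_e=c(\lambda,e)\overline{c(e',\lambda')}\,s_{e'}s_{\lambda'}.
\end{equation}
Similarly, each $s_\lambda^*s_e$ is a linear combination of elements $s_{e'}s_{\lambda'}^*$.
Since $s_e^*s_{e'}=\delta_{e,e'}s_{s(e)}$, the space $X$ is a full correspondence over $B$.

The relation $s_v=\sum_e s_es_e^*$ shows that the left action is injective and by compacts,
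and that the inclusions of $B$ and $X$ form a covariant representation. The gauge action in
the last coordinate and \cite[Theorem~6.4]{Kat} then identify $C^*(\Sigma[E],c)$ with
$\mathcal O_X$. By \cite[\S4]{Pim}, the inclusion of $B$ in the Toeplitz algebra is a
$KK$-equivalence, and the Toeplitz extension exhibits $\mathcal O_X$ as the cone of $1-[X]$.

Now $X$ is the direct sum of correspondences $X_f$ indexed by the edges $f$ of $E$. If
$\ell(f)=\gamma:x\to y$, then $X_f=\bigoplus_{p(e)=(0,\gamma)}s_{s(e)}B_y$, with $B_x$
acting by \eqref{eq:left}. So $X_f$ depends only on $\gamma$. Every $\gamma$ labels an edge
of some $E$ as in (3), and we define $[\gamma]=[X_f]$. All three assertions follow.
\end{proof}

A \emph{matrix over $C$} is a matrix $D$ whose rows and columns are labelled by objects
$x_i$ and $y_j$ of $C$, and whose $(i,j)$ entry is an integer combination of arrows
$x_i\to y_j$. It defines a class $[D]\in KK(\bigoplus_iB_{x_i},\bigoplus_jB_{y_j})$.

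We say that $E$ \emph{presents} $D$ if $M_E-1$ can be brought to the form $D\oplus1$ by
elementary block row and column operations in which no two non-identity arrows are composed.
In that case Lemma~\ref{lem:cone} gives $C^*(\Sigma[E],c)\simeq\cone[D]$. Permuting
coordinates, we obtain the following principle, valid whenever the $k$-graphs involved have
no sources or sinks:
\begin{equation}\label{eq:principle}
\parbox{0.85\textwidth}{\emph{replacing one $E_i$ by another graph presenting the same
matrix does not change the $KK$-class of $C^*(\Sigma[E_1,\dots,E_k],c)$.}}
\end{equation}

The following construction is a labelled version of the device by which Szyma\'nski
\cite{Szy} realised prescribed $K$-groups with directed graphs.

\begin{lem}\label{lem:present}
Every matrix $D$ over $C$ is presented by a labelled graph $E(D)$ with an identity-labelled
loop at every vertex. The map from the $j$th summand $B_{y_j}$ to $\cone[D]$ is the
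inclusion of the subalgebra lying over a vertex of $E(D)$.

If $D=\left(\begin{smallmatrix}D'&*\\0&D''\end{smallmatrix}\right)$, then $E(D)$ can be
chosen so that $E(D'')$ is a hereditary subgraph and the remaining vertices span $E(D')$.
\end{lem}

\begin{proof}
Add to $D$ an identity block in which each object occurring in $D$ appears infinitely often.
There is then a label-preserving bijection between rows and columns. So we may assume that
$D$ is square, with index set $J$. Write $D=D^+-D^-$, where $D^\pm$ have nonnegative
coefficients. Let $Z$ be any matrix over $C$ on $J$ with nonnegative coefficients; unless we
say otherwise, $Z=0$. Let $E(D)$ have vertex set $J\times\{0,1\}$ and
\[
M_{E(D)}-1=\begin{pmatrix}D^++Z&D^-+Z\\1&1\end{pmatrix}.
\]
Subtract the second block column from the first, and then use the second block row to clear
the upper right block. The result is $D\oplus1$, and the $j$th column corresponds to the
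vertex $(j,0)$. In the triangular case, enlarge $D'$ and $D''$ separately and choose the two
bijections separately.
\end{proof}

\section{A \texorpdfstring{$2$}{2}-graph modelled on a Moore space}\label{sec:moore}

Give $T_1=[0,1]$ and $T_2=[0,\infty)$ the cell structures with vertices at the integers. Let
$C_i$ be the category whose objects are the cells of $T_i$, with an arrow from each edge to
each of its endpoints. The boundary operator of $T_i$ is a matrix $\partial_i$ over $C_i$,
and we put $E_i=E(\partial_i)$.

Let $X$ be a countable cell complex with a map to $T_1\times T_2$ that carries each closed
cell isomorphically onto a closed cell. Its face poset $\Sigma_X$, with arrows from cells to
their faces, is a $(C_1\times C_2)$-graph. Each arrow of $C_1\times C_2$ has exactly one
lift with a given range. Put $\Gamma_X=\Sigma_X[E_1,E_2]$.

The Koszul complex of $\Gamma_X$ is the total complex of a commuting square, whose two
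directions are given by $1-M_{E_1}$ and $1-M_{E_2}$. The operations of
Lemma~\ref{lem:present} in one direction commute with the maps in the other. Applying them
in both directions reduces the complex, up to contractible summands, to the cellular chain
complex of $X$. So $\Hh_*(\Gamma_X)\cong H_*(X)$, naturally in $X$. The spectral sequence
then gives
\begin{equation}\label{eq:KX}
0\to H_0(X)\to K_0(C^*(\Gamma_X))\to H_2(X)\to0,\qquad K_1(C^*(\Gamma_X))\cong H_1(X).
\end{equation}
In particular, $P:=\Gamma_{T_1\times T_2}$ satisfies $C^*(P)\simeq\CC$.

We now choose $X$. Let $G_0$ be a single edge. For $n\ge1$, let $G_n$ be a cycle with two
edges and let $R_n$ be a cycle with $2n$ edges. All of these graphs are bipartite, so they
map onto $T_1$. Let $R_n\to G_n$ be the $n$-fold covering. For $n\ge2$, let $R_n\to G_{n-1}$
send one edge to the first edge of $G_{n-1}$ and all other edges to the second; this map has
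degree one. Let $R_1\to G_0$ be the unique map over $T_1$.

Form $X$ by placing $G_n$ over $n\in T_2$ and attaching $R_n\times[n-1,n]$ along these maps.
The Mayer--Vietoris sequence gives $H_2(X)=0$, and
\[
\pi_1(X)=\langle g_1,g_2,\dots\mid g_1=1,\ g_n^{\,n}=g_{n-1}\ (n\ge2)\rangle\cong\QQ/\ZZ.
\]
Put $A=\QQ/\ZZ$, $\Gamma=\Gamma_X$ and $B=C^*(\Gamma)$. Then $K_0(B)=\ZZ$ and $K_1(B)=A$.

Let $\widetilde X$ be the universal cover of $X$. Choosing a lift of each cell gives a
functor $\chi:\Gamma\to A$ such that $\Gamma_{\widetilde X}$ is the skew product
$\Gamma\times_\chi A$. The dual group $\widehat A$ acts on $B$ by
$\alpha_a(s_\lambda)=a(\chi(\lambda))s_\lambda$.

\begin{lem}\label{lem:cylinder}
Let $C$ be a category with two objects $x,y$ whose non-identity arrows form a countable set
of arrows $t:x\to y$. There are an $(\NN^2\times C)$-graph $\Sigma$ with fibres
$\Sigma_x=\Gamma$ and $\Sigma_y=P$, and a class $\pi\in KK(B,C^*(P))$ that is an isomorphism
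on $K_0$, with the following property. For every family $(a_t)$ in $\widehat A$, there is a
cocycle on $\Sigma$, trivial on both fibres, for which $[t]=[\alpha_{a_t}]\cdot\pi$ for all
$t$.
\end{lem}

\begin{proof}
The map $X\to T_1\times T_2$ induces a functor $f:\Gamma\to P$ that restricts to a bijection
$v\Gamma\to f(v)P$ for each vertex $v$. Let $\Sigma$ consist of $\Gamma$, $P$, and arrows
$(\lambda,t):r(\lambda)\to f(s(\lambda))$ over $(d(\lambda),t)$, for $\lambda\in\Gamma$.
Composition is given by
\[
\lambda(\lambda',t)=(\lambda\lambda',t),\qquad (\lambda,t)f(\mu)=(\lambda\mu,t)
\quad(\mu\in s(\lambda)\Gamma).
\]
Unique factorisation is inherited from $\Gamma$. Put
$c(\lambda,(\lambda',t))=a_t(\chi(\lambda))$, and let $c=1$ on all other composable pairs.
This is a cocycle because $a_t\circ\chi$ is a functor.

Let $\pi$ be the class $[t]$ obtained when $a_t$ is trivial. Then \eqref{eq:left} gives
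$[t]=[\alpha_{a_t}]\cdot\pi$ in general. Since $\pi$ sends $[s_v]_0$ to $[s_{f(v)}]_0$, it
induces the isomorphism $H_0(X)\to H_0(T_1\times T_2)$.
\end{proof}

Identify $C^*(P)$ with $\CC$ in $KK$. A generator of $K_0(B)=KK(\CC,B)$ splits $\pi$. So
$B\simeq\CC\oplus S$, where $\pi$ is the first projection, $K_0(S)=0$ and $K_1(S)=A$.

If $H$ is a torsion group and $L$ is a free abelian group, then
$\Ext(H,L)\cong\Hom(H,L\otimes A)$. The homomorphism $\psi$ corresponds to the extension
\begin{equation}\label{eq:ext}
\{(q,h)\in(L\otimes\QQ)\oplus H: q+L=\psi(h)\}.
\end{equation}
By the UCT, $KK(S,\CC)=\Ext(A,\ZZ)=\End(A)=\widehat\ZZ$, the ring of profinite integers.

\begin{prop}\label{prp:xi}
For $a\in\widehat A$, the class $([\alpha_a]-1)\cdot\pi$ vanishes on the summand $\CC$. Let
$\xi(a)\in\End(A)$ be its restriction to $S$. Then $\xi:\widehat A\to\End(A)$ is an
isomorphism.
\end{prop}

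\begin{proof}
The automorphism of $F$ that multiplies $\theta_{\lambda,\mu}$ by
$a(\chi(\lambda)-\chi(\mu))$ commutes with the action of $\NN^2$, induces $\alpha_a$, and is
trivial on $K_0(F)$. Only $\Hh_0(\Gamma)$ and $\Hh_1(\Gamma)$ are nonzero. So naturality of
the spectral sequence shows that $\alpha_a$ acts trivially on $K_*(B)$. This proves the
first assertion.

In the UCT class, a product of two classes that vanish on $K$-theory is zero. So
$([\alpha_a]-1)([\alpha_{a'}]-1)=0$, and $\xi$ is a homomorphism. Identify $\widehat A$ with
$\widehat\ZZ$ so that $1$ corresponds to the character $h\mapsto e^{2\pi\imath h}$, and put
$\alpha=\alpha_1$. An additive endomorphism of $\widehat\ZZ$ preserves each $n\widehat\ZZ$,
so it is multiplication by its value at $1$. It therefore suffices to prove that $\xi(1)$ is
a unit.

The crossed product $B\rtimes_\alpha\ZZ$ is the cone of $1-[\alpha]$. So the
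Pimsner--Voiculescu extension
\[
0\to K_0(B)\to K_0(B\rtimes_\alpha\ZZ)\to A\to0
\]
has class $\pm\xi(1)$. By \eqref{eq:ext}, the generator of $K_0(B)$ is divisible by a prime
$p$ in this extension exactly when $\xi(1)$ is a unit modulo $p$. We prove this divisibility
for each $p$.

Let $\widetilde B=C^*(\Gamma\times_\chi A)$, with the translation action of $A$, and let
$U_h$ be the canonical unitaries of $\widetilde B\rtimes A$. As in \cite[Lemma~5.2]{KPS5},
the map $s_\lambda\mapsto s_{(\lambda,0)}U_{\chi(\lambda)}$ identifies $B$ with a full
corner of $\widetilde B\rtimes A$ (see also \cite[Theorem~5.7]{KP}). The dual action
restricts to the action $a\mapsto\alpha_a$, and we write $\alpha$ for the dual automorphism
too.

By \eqref{eq:KX}, $K_1(\widetilde B)=0$. The generator of $H_0(\widetilde X)$ gives an
$A$-invariant class $\kappa\in K_0(\widetilde B)$ whose image in
$K_0(\widetilde B\rtimes A)\cong K_0(B)$ is a generator. Let $g=1/p\in A$ and
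$B_p=\widetilde B\rtimes\langle g\rangle$. This is an $\alpha$-invariant subalgebra of
$\widetilde B\rtimes A$. So it is enough to show that the image $\kappa'$ of $\kappa$ in
$K_0(B_p\rtimes_\alpha\ZZ)$ is divisible by $p$.

On $B_p$, the automorphism $\alpha$ generates the dual action of $\ZZ/p$. By
\cite[Proposition~10.3.2]{Bla} and Takai duality, $B_p\rtimes_\alpha\ZZ$ is the mapping
torus of the automorphism $g\otimes(\text{inner})$ of
$B_p\rtimes_\alpha\ZZ/p\cong\widetilde B\otimes M_p$. Let $\varepsilon$ be evaluation at
$0$. Since $K_1(\widetilde B)=0$, the map $\varepsilon_*$ is an isomorphism of
$K_0(B_p\rtimes_\alpha\ZZ)$ onto the $g$-invariant subgroup of $K_0(\widetilde B)$. On
$\widetilde B$, the map $\varepsilon$ is
$b\mapsto\operatorname{diag}(b,g^{-1}b,\dots,g^{1-p}b)$. Hence
$\varepsilon_*(\kappa')=p\kappa$, and so $\kappa'=p\,\varepsilon_*^{-1}(\kappa)$.
\end{proof}

\section{\texorpdfstring{$K$}{K}-theory}\label{sec:K}

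To obtain many groups from one row-finite graph, we describe them all by matrices with a
common row-finite support. Let $H=A^{(\NN_+)}$, and let $H_n$ be the sum of its first $n$
coordinates. Fix $r\in\NN\cup\{\infty\}$ and a set $R\subseteq\NN_+$ of cardinality $r$ with
infinite complement. Let $\psi:H\to A^{(R)}$ be the coordinate projection.

\begin{lem}\label{lem:groups}
For every countable abelian group $G$ of rank $r$, there is a surjective endomorphism $\phi$
of $H$ such that $\phi(H_n)\subseteq H_n$ for all $n$ and
\[
G\cong\{(q',h)\in\QQ^{(R)}\oplus H:\phi(h)=0,\ q'+\ZZ^{(R)}=\psi(h)\}.
\]
\end{lem}

\begin{proof}
Choose a subgroup $\ZZ^{(R)}\subseteq G$ with torsion quotient $\overline G$. The inclusion
$\ZZ^{(R)}\subseteq\QQ^{(R)}$ extends to a homomorphism $q':G\to\QQ^{(R)}$, which induces a
map $\overline G\to A^{(R)}$. Split $\NN_+\setminus R$ into two infinite sets $J'$ and
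$J''$, and embed the countable torsion group $\overline G$ in $A^{(J')}$. These two maps
together embed $\overline G$ in $H$, with zero coordinates in $J''$. By the Five Lemma,
$g\mapsto(q'(g),\bar g)$ is an isomorphism of $G$ onto
$\{(q',h):h\in\overline G,\ q'+\ZZ^{(R)}=\psi(h)\}$.

The quotient $W=H/\overline G$ is a countable divisible torsion group containing
$A^{(J'')}$. So each of its primary components is a sum of infinitely many Pr\"ufer groups.
The images $W_n$ of the $H_n$ are divisible and exhaust $W$. Each primary component of $W_n$
is a sum of at most $n$ Pr\"ufer groups. Since $W_n$ is a direct summand of $W_{n+1}$, we can
build, one prime at a time, an isomorphism $W\to H$ carrying each $W_n$ into $H_n$. Let
$\phi$ be its composite with the quotient map.
\end{proof}

\begin{prop}\label{prp:four}
There is a $4$-graph $\Lambda_r$ with no sinks such that, for every countable abelian group
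$G$ of rank $r$, some $c\in\Zcat(\Lambda_r,\TT)$ satisfies $K_0(C^*(\Lambda_r,c))=0$ and
$K_1(C^*(\Lambda_r,c))\cong G$.
\end{prop}

\begin{proof}
We first construct the graph, which does not involve $G$. Let $\Sigma$ be as in
Lemma~\ref{lem:cylinder}, with arrows $t_0$, $t_*$ and $t_{ij}$ for $1\le j\le i$. Define a
matrix $D$ as follows. Its rows are indexed by $i\in\NN_+$ and labelled $x$. Its columns are
all labelled $y$, and are called $y_j$ and $y_j''$ for $j\in\NN_+$, and $y'_j$ for $j\in R$.
The nonzero entries of row $i$ are
\begin{itemize}
\item $t_0$ in column $y''_i$;
\item $t_{ij}-t_0$ in column $y_j$, for $j\le i$; and
\item $t_*-t_0$ in column $y'_i$, if $i\in R$.
\end{itemize}
Let $D'$ be $D$ with the columns $y'_j$ deleted. Then $D$ is block triangular, with diagonal
blocks $D'$ and a block having no rows. By Lemma~\ref{lem:present}, the $3$-graph
$Y'=\Sigma[E(D')]$ is obtained from $Y=\Sigma[E(D)]$ by deleting a hereditary set $V$ of
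vertices.

Delete the hereditary set $V\times\{1\}$ from $Y\times\II$. This leaves an
$(\NN^3\times\II)$-graph $\Sigma'$, with fibre $Y$ over $0$ and fibre $Y'$ over $1$. Let
$D_1$ be the following matrix over $\II$. It has a row $0$ labelled $0$, and rows and columns
indexed by $n\ge1$, all labelled $1$. Row $0$ has the entry $u$ in column $1$. Row $n$ has
the entry $1$ in column $n$ and the entry $-(n+1)$ in column $n+1$. Put
$\Lambda_r=\Sigma'[E(D_1)]$.

Now fix $G$, and take $\phi$ from Lemma~\ref{lem:groups}. It is given by a triangular matrix
$(\phi_{ij})_{j\le i}$ over $\End(A)$. By Proposition~\ref{prp:xi}, we can choose characters
with $a_{t_0}$ trivial, $\xi(a_{t_*})=1$ and $\xi(a_{t_{ij}})=\phi_{ij}$. Let $c$ be the
resulting cocycle on $\Sigma$, pulled back to $Y$, $Y'$, $\Sigma'$ and $\Lambda_r$.

Decompose the algebra of each row of $D$ as $B\simeq\CC\oplus S$. The summand $\CC$ of row
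$i$ maps isomorphically onto column $y''_i$ and trivially to the other columns. The summands
$S$ map trivially to the columns $y''_j$. Hence $C^*(Y,c)$ is $KK$-equivalent to the cone of
\[
(\phi,\psi)\in\Ext\big(H,\ZZ^{(\NN_+)}\oplus\ZZ^{(R)}\big)
=KK\Big(\bigoplus_iS,\ \bigoplus_{y_j,\,y'_j}\CC\Big).
\]
It follows that $K_1(C^*(Y,c))=0$. By \eqref{eq:ext}, after replacing $h$ by $-h$ if
necessary,
\[
K_0(C^*(Y,c))\cong\big\{(q,q',h)\in\QQ^{(\NN_+)}\oplus\QQ^{(R)}\oplus H:
 q\equiv\phi(h),\ q'\equiv\psi(h)\big\}.
\]
The congruences are modulo integer vectors, and the standard basis vectors are the
generators contributed by the columns $y_j$ and $y'_j$. The same calculation gives
$K_1(C^*(Y',c))=0$ and $K_0(C^*(Y',c))\otimes\QQ=\QQ^{(\NN_+)}$.

The generators contributed by the columns are combinations of vertex classes. By
Lemma~\ref{lem:cone}(2), $[u]$ therefore preserves the generators coming from the $y_j$ and
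kills those coming from the $y'_j$. These generators span $K_0(C^*(Y,c))$ rationally. So the
map
\[
\rho:K_0(C^*(Y,c))\to K_0(C^*(Y',c))\otimes\QQ=\QQ^{(\NN_+)}
\]
induced by $[u]$ is $\rho(q,q',h)=q$.

The rows $n\ge1$ of $D_1$ define an injective endomorphism of $K_0(C^*(Y',c))^{(\NN_+)}$.
Its cokernel is the direct limit of $K_0(C^*(Y',c))$ under multiplication by $2,3,4,\dots$,
which is $K_0(C^*(Y',c))\otimes\QQ$. The six-term sequence of $\cone[D_1]$ now gives
\[
K_0(C^*(\Lambda_r,c))\cong\coker\rho\cong\coker\phi=0,\qquad
K_1(C^*(\Lambda_r,c))\cong\ker\rho\cong G.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
For every row-finite $k$-graph $\Lambda$ with no sources, the ranks of
$K_0(C^*(\Lambda,c))$ and $K_1(C^*(\Lambda,c))$ are independent of $c$.

Conversely, let $k\ge5$ and $r_0,r_1\in\NN\cup\{\infty\}$. There is a row-finite $k$-graph
$\Lambda$ with no sources or sinks such that the pairs
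\[
\big(K_0(C^*(\Lambda,c)),\,K_1(C^*(\Lambda,c))\big),\qquad c\in\Zcat(\Lambda,\TT),
\]
are, up to isomorphism, exactly the pairs of countable abelian groups of ranks $r_0$ and
$r_1$. If $k\le4$ and $r_0=1$, there is no such $k$-graph.
\end{thm}

\begin{proof}
The first assertion is Theorem~\ref{thm:invariance}(1), and the last is
Corollary~\ref{cor:lowrank}(2).

Regard $\Sigma=\Lambda_{r_0}\sqcup\Lambda_{r_1}$ as an $(\NN^4\times C)$-graph, where $C$
has two objects and only identity arrows. Let $D$ be the zero matrix with one row, labelled
by the object under $\Lambda_{r_0}$, and one column, labelled by the other object. Put
$\Lambda=\Sigma[E(D)]$. For $c=c_0\sqcup c_1$ we have
\[
K_j(C^*(\Lambda,c))\cong K_{1-j}(C^*(\Lambda_{r_0},c_0))\oplus K_j(C^*(\Lambda_{r_1},c_1)).
\]
By Proposition~\ref{prp:four}, every pair of groups of ranks $r_0,r_1$ occurs. By the first
assertion, no other pair does. This proves the case $k=5$. To increase $k$ by one, repeat
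the construction with the trivial category and the matrix with one column and no rows.
\end{proof}

\begin{example}[A $3$-graph with two vertices]\label{eg:finite}
Fix $n\ge2$ and put $\zeta=e^{2\pi\imath/n}$. Let $E$ have vertices $v_0,v_1$, with $n+1$
loops at each vertex and $n$ edges in each direction between them. Put $h(v_i)=i$. Index
each family of $n$ parallel non-loop edges by $\ZZ/n$. Let $\epsilon:E\to\ZZ/n$ be the
functor that takes each such edge to its index and each loop to $0$. Let $\sigma$ be the
automorphism of $E$ that fixes the vertices and loops and satisfies
$\epsilon(\sigma e)=\epsilon(e)+h(r(e))-h(s(e))$.

Let $\Gamma_n$ be the $2$-graph $E\times\NN$ with product
$(\mu,l)(\nu,m)=(\mu\sigma^l(\nu),l+m)$. Then $\chi(\mu,l)=\epsilon(\mu)+l\,h(s(\mu))$
defines a functor $\chi:\Gamma_n\to\ZZ/n$. On the $3$-graph $\Lambda=\Gamma_n\times\NN$,
define a cocycle by $c((\lambda,l),(\mu,m))=\zeta^{l\chi(\mu)}$. We claim that
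\[
K_0(C^*(\Lambda,c))\cong\ZZ^4,\qquad K_0(C^*(\Lambda))\cong\ZZ^4\oplus(\ZZ/n)^2.
\]

Apply Lemma~\ref{lem:cone} in the direction of $E$. The other two directions generate
$B_0\oplus B_1$, where $B_i$ is the rotation algebra with unitary generators satisfying
$VU=\zeta^iUV$. Each loop of $E$ contributes the identity class. The $n$ remaining edges
with range $v_i$ contribute the homomorphism $B_i\to M_n\otimes B_{1-i}$ given by
\[
U\mapsto(\text{cyclic shift})\otimes U,\qquad V\mapsto\operatorname{diag}(\zeta^j)\otimes V.
\]
This homomorphism intertwines the gauge actions of $\TT^2$, and multiplies the canonical
trace by $n$.

By \cite{Ell}, the trace and the Chern number, suitably oriented, identify $K_0(B_i)$ with
the lattice $L_i=\{(t,b):b\in\ZZ,\ t\in\ZZ+ib/n\}$. The two winding numbers identify
$K_1(B_i)$ with $\ZZ^2$. In these coordinates the homomorphism above acts as multiplication
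by $n$. So on both $K_0$ and $K_1$, the map whose cone we need is
\[
(x_0,x_1)\mapsto-n(x_0+x_1,\,x_0+x_1).
\]
On $K_1$ its kernel is $\ZZ^2$. Since $n(L_0+L_1)=\ZZ\oplus n\ZZ=L_0\cap L_1$, its cokernel
on $K_0$ is isomorphic to $L_0+L_1\cong\ZZ^2$. For the trivial cocycle, $L_1$ is replaced by
$L_0$, and the cokernel becomes $\ZZ^2\oplus(\ZZ/n)^2$. The claim follows.

Thus the result of \cite{FGS} for $k=2$ does not extend to $k=3$. Since $c^n=1$, the example
also shows that every prime dividing $n$ must be inverted in
Theorem~\ref{thm:invariance}(2).
\end{example}

\begin{example}[Dependence on the factorisation rules]\label{eg:skeleton}
Take $n=2$ in Example~\ref{eg:finite}. Let $\alpha$ be the automorphism
$s_\lambda\mapsto(-1)^{\chi(\lambda)}s_\lambda$ of $B=C^*(\Gamma_2)$. That example computes
the $K_0$-groups of $B\rtimes_\alpha\ZZ$ and of $B\otimes C(\TT)$.

Let $\tau$ interchange the generators of the free monoid on two letters. For $j=0,1$, let
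$\Sigma_j$ be the $3$-graph of pairs $(w,\lambda)$, where $w$ is a word and
$\lambda\in\Gamma_2$, with product
\[
(w,\lambda)(w',\lambda')=(w\,\tau^{j\chi(\lambda)}(w'),\lambda\lambda').
\]
We take the length of $w$ as the third coordinate of the degree. Diagonalising $\tau$ on
$\CC^2$ shows that the class of $z$ in Lemma~\ref{lem:cone} is $1+[\alpha^j]$.

The $\NN$-labelled graph $E'$ with matrix
$\left(\begin{smallmatrix}1+z&2\\1&2\end{smallmatrix}\right)$ presents $z-2$. So the
untwisted algebra of $\Sigma_j[E']$ is $KK$-equivalent to the cone of $[\alpha^j]-1$. The
$3$-graphs $\Sigma_0[E']$ and $\Sigma_1[E']$ have four vertices and the same skeleton, but
their $K_0$-groups are $\ZZ^4\oplus(\ZZ/2)^2$ and $\ZZ^4$ respectively.

Since $\Hh_*$ depends only on the skeleton, at least one of the two violates the formula
$K_0\cong\Hh_0\oplus\Hh_2$ predicted by the HK conjecture. This example has no bearing on
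the one-vertex case of \cite[Conjecture~5.11]{BOS}.
\end{example}

\subsection*{Kirchberg algebras}
We use the following criterion. Suppose that $\Lambda$ is strongly connected, that each
vertex is the range of an aperiodic infinite path, and that some vertex carries a loop of
degree $e_1$ and is the range of a second edge of that degree. Then $\Lambda$ is cofinal and
aperiodic \cite{LS}, and every vertex is reached from a generalised cycle with an entrance.
So every $C^*(\Lambda,c)$ is a UCT Kirchberg algebra, by \cite[Proposition~5.7]{KPS5}. If
$\Lambda^0$ is infinite, these algebras are nonunital and hence stable
\cite[Proposition~4.1.3]{Ror}.

The graphs of Theorem~\ref{thm:main} are far from cofinal, but this can be corrected without
raising the rank.

\begin{prop}\label{prp:simple}
Let $\Lambda$ be a $k$-graph with no sinks. There are a $k$-graph $\Lambda'$ with infinitely
many vertices that satisfies the criterion above, and a homomorphism $c\mapsto c'$ from
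$\Zcat(\Lambda,\TT)$ to $\Zcat(\Lambda',\TT)$, such that
$C^*(\Lambda',c')\simeq C^*(\Lambda,c)$ for all $c$.
\end{prop}

\begin{proof}
We first move $\Lambda$ onto a cube. Let $Q$ be the $\II$-graph with two objects over $0$
and two over $1$, whose arrows over $u$ are labelled in $\NN$ according to the matrix
$\left(\begin{smallmatrix}2&1+z\\1&1\end{smallmatrix}\right)$. There is an identity-labelled
arrow from each object over $0$ to each object over $1$. Let $\Sigma$ be the pullback of
$\Lambda$ along $Q^k\to\NN^k$. It is an $\II^k$-graph. Its objects are pairs $(q,v)$, and
each has a \emph{level} in $\{0,1\}^k$.

Let $E_0=E(u)$, and let $E_Q$ be the $\NN$-labelled graph obtained by pulling $Q$ back to
$E_0$. Then $\Sigma[E_0,\dots,E_0]=\Lambda[E_Q,\dots,E_Q]$. The graph $E_Q$ presents the
matrix defining $Q$, and hence presents $z-1$. So does the single loop labelled $z$, and
pulling back along that loop changes nothing. By \eqref{eq:principle},
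\begin{equation}\label{eq:cube}
C^*(\Sigma[E_0,\dots,E_0],c)\simeq C^*(\Lambda,c).
\end{equation}

Next we add arrows that return from the top of the cube to the bottom. Enumerate $\Lambda^0$
as $v_1,v_2,\dots$. Whenever $q$ has level $(1,\dots,1)$, $q'$ has level $(0,\dots,0)$ and
$|m-n|\le1$, freely adjoin to $\Sigma$ an arrow $(q,v_n)\to(q',v_m)$. The resulting category
$\Sigma^+$ consists of the composable strings $\sigma_0\eta_1\sigma_1\cdots\eta_l\sigma_l$,
where $\sigma_i\in\Sigma$ and the $\eta_i$ are new arrows. The formula
\[
c(\sigma_0\eta_1\cdots\sigma_l,\ \sigma'_0\eta'_1\cdots\sigma'_{l'})=c(\sigma_l,\sigma'_0)
\]
extends $c$ to a cocycle on $\Sigma^+$.

Let $\mathcal C$ be obtained from $\II^k$ by freely adjoining one arrow
$(1,\dots,1)\to(0,\dots,0)$. An arrow of $\mathcal C$ is determined by its endpoints and the
number $l$ of occurrences of the new arrow, and any endpoints are possible when $l\ge1$. A
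factorisation in $\mathcal C$ lifts uniquely to $\Sigma^+$, by factorising the appropriate
$\sigma_i$. So $\Sigma^+$ is a $\mathcal C$-graph.

Let $O$ be the free category on arrows $u:0\to1$ and $b:1\to0$. Define a functor
$O^k\to\mathcal C$ by keeping endpoints and taking $l$ to be the total number of occurrences
of $b$. Let $\Sigma^\sharp$ be the pullback of $\Sigma^+$. It is an $O^k$-graph whose part
over $\II^k$ is $\Sigma$.

Apply the construction of Lemma~\ref{lem:present} to the matrix $(u)$ over $O$, with a
matrix $Z$ that has
\begin{itemize}
\item identity entries on the diagonal;
\item identity entries in both directions between consecutive indices with the same label;
and
\item one entry containing $u$ and one entry containing $b$.
\end{itemize}
Call the result $E$. Each vertex of $E$ carries two identity-labelled loops, and any two
vertices with the same label are joined by an identity-labelled path. Put
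$\Lambda'=\Sigma^\sharp[E,\dots,E]$, and let $c'$ be the pullback of the extended cocycle.
Both $E$ and $E_0$ present $(u)$, and $\Sigma^\sharp[E_0,\dots,E_0]=\Sigma[E_0,\dots,E_0]$.
So \eqref{eq:principle} and \eqref{eq:cube} give $C^*(\Lambda',c')\simeq C^*(\Lambda,c)$.

At each vertex of $\Lambda'$, the identity-labelled loops generate a product of $k$ graphs,
each with one vertex and at least two loops. This supplies the aperiodic paths and the loop
with an entrance.

It remains to check strong connectivity. Identity-labelled paths in $E$ change the
$E$-coordinates of a vertex arbitrarily, subject to their labels, and fix its image $(q,v)$
in $\Sigma$. An edge labelled $u$ in coordinate $i$ can move $q_i$ from level $0$ to either
object of level $1$, while fixing $v$. An edge labelled $b$ in coordinate $i$ can move
$(q,v_n)$ to any $(q',v_m)$ with $|m-n|\le1$ whose level is that of $q$ with the $i$th entry
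lowered. These moves join any vertex to any other.
\end{proof}

\begin{cor}\label{cor:kirchberg}
Let $k\ge5$ and $r_0,r_1\in\NN\cup\{\infty\}$. There is a strongly connected, aperiodic,
row-finite $k$-graph whose twisted $C^*$-algebras are, up to isomorphism, exactly the stable
UCT Kirchberg algebras whose $K$-groups have ranks $r_0$ and $r_1$.

Hence two stable UCT Kirchberg algebras are twisted algebras of a common higher-rank graph
if and only if their $K$-groups are rationally isomorphic.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prp:simple} to the graph of Theorem~\ref{thm:main}. All twisted
algebras of the resulting graph are stable UCT Kirchberg algebras. Every pair of groups of
ranks $r_0,r_1$ occurs as their $K$-theory, and by Theorem~\ref{thm:invariance} no other
pair does. The Kirchberg--Phillips theorem \cite[Theorem~8.4.1]{Ror} completes the proof.
\end{proof}

\begin{rmk}
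Examples \ref{eg:finite} and \ref{eg:skeleton} have unital Kirchberg versions. Let $E$ be
the Cuntz splice of a loop labelled $z$, so that
\[
M_E=\begin{pmatrix}z&1&0\\1&1&1\\0&1&1\end{pmatrix}.
\]
Then $E$ presents $z-1$. Its identity-labelled edges form a strongly connected graph that is
not a cycle. If $\Lambda$ is one of the $3$-graphs in those examples, then $\Lambda[E,E,E]$
is finite and satisfies the criterion above, and its skeleton depends only on that of
$\Lambda$. By \eqref{eq:principle}, it has the same twisted and untwisted $K$-groups as
$\Lambda$.

So the last corollary of \cite{KPS5} does not extend to arbitrary cocycles. The failure of
the HK conjecture in Example~\ref{eg:skeleton} also occurs for a minimal effective groupoid
with compact unit space.
\end{rmk}

\begin{rmk}
The graphs of Theorem~\ref{thm:main} are necessarily infinite, since a finite $k$-graph has
finitely generated $K$-groups. We have not determined exactly which pairs of $K$-theories
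can occur together when the graph is required to be finite, when $k$ is $3$ or $4$, or when
one of the two cocycles is required to be trivial.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{AAS} P. Antonini, S. Azzali and G. Skandalis, \emph{Flat bundles, von Neumann
algebras and $K$-theory with $\RR/\ZZ$-coefficients}, J. K-Theory \textbf{13} (2014),
275--303.
\bibitem{BOS} S. Barlak, T. Omland and N. Stammeier, \emph{On the $K$-theory of
$C^*$-algebras arising from integral dynamics}, Ergodic Theory Dynam. Systems \textbf{38}
(2018).
\bibitem{Bla} B. Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., Cambridge
Univ. Press, 1998.
\bibitem{Bon} C. B\"onicke, \emph{$K$-theory and homotopies of twists on ample groupoids},
arXiv:1901.09441.
\bibitem{BY} J. H. Brown and D. N. Yetter, \emph{Discrete Conduch\'e fibrations and
$C^*$-algebras}, Rocky Mountain J. Math. \textbf{47} (2017).
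\bibitem{Dee} R. J. Deeley, \emph{A counterexample to the HK-conjecture that is principal},
Ergodic Theory Dynam. Systems \textbf{43} (2023).
\bibitem{Ell} G. A. Elliott, \emph{On the $K$-theory of the $C^*$-algebra generated by a
projective representation of a torsion-free discrete abelian group}, Operator algebras and
group representations I (Neptun, 1980), Pitman, 1984, 157--184.
\bibitem{Eva} D. G. Evans, \emph{On the $K$-theory of higher rank graph $C^*$-algebras},
New York J. Math. \textbf{14} (2008), 1--31.
\bibitem{FKPS} C. Farsi, A. Kumjian, D. Pask and A. Sims, \emph{Ample groupoids:
equivalence, homology, and Matui's HK conjecture}, M\"unster J. Math. \textbf{12} (2019).
\bibitem{Fle} J. Fletcher, \emph{Higher-rank graph algebras are iterated Cuntz--Pimsner
algebras}, M\"unster J. Math. \textbf{12} (2019).
\bibitem{FGS} J. Fletcher, E. Gillaspy and A. Sims, \emph{Homotopy of product systems and
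$K$-theory of Cuntz--Nica--Pimsner algebras}, arXiv:1911.00959.
\bibitem{Gil} E. Gillaspy, \emph{$K$-theory and homotopies of $2$-cocycles on higher-rank
graphs}, Pacific J. Math. \textbf{278} (2015); arXiv:1403.3799.
\bibitem{Kas} G. G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture},
Invent. Math. \textbf{91} (1988), 147--201.
\bibitem{Kat} T. Katsura, \emph{On $C^*$-algebras associated with $C^*$-correspondences},
J. Funct. Anal. \textbf{217} (2004), 366--401.
\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J.
Math. \textbf{6} (2000), 1--20.
\bibitem{KPS3} A. Kumjian, D. Pask and A. Sims, \emph{Homology for higher-rank graphs and
twisted $C^*$-algebras}, J. Funct. Anal. \textbf{263} (2012).
\bibitem{KPS4} A. Kumjian, D. Pask and A. Sims, \emph{On twisted higher-rank graph
$C^*$-algebras}, arXiv:1112.6233.
\bibitem{KPS5} A. Kumjian, D. Pask and A. Sims, \emph{On the $K$-theory of twisted
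higher-rank-graph $C^*$-algebras}, J. Math. Anal. Appl. \textbf{401} (2013);
arXiv:1211.1445.
\bibitem{LS} P. Lewin and A. Sims, \emph{Aperiodicity and cofinality for finitely aligned
higher-rank graphs}, Math. Proc. Cambridge Philos. Soc. \textbf{149} (2010).
\bibitem{MN} R. Meyer and R. Nest, \emph{The Baum--Connes conjecture via localisation of
categories}, Topology \textbf{45} (2006), 209--259.
\bibitem{MS} A. Mundey and A. Sims, \emph{Self-similar groupoid actions on $k$-graphs, and
invariance of $K$-theory for cocycle homotopies}, arXiv:2411.09939.
\bibitem{Pim} M. V. Pimsner, \emph{A class of $C^*$-algebras generalizing both
Cuntz--Krieger algebras and crossed products by $\ZZ$}, Fields Inst. Commun. \textbf{12}
(1997), 189--212.
\bibitem{PY} V. Proietti and M. Yamashita, \emph{Chern character for torsion-free ample
groupoids}, arXiv:2509.07663.
\bibitem{Ror} M. R{\o}rdam, \emph{Classification of nuclear, simple $C^*$-algebras},
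Encyclopaedia Math. Sci. \textbf{126}, Springer, 2002.
\bibitem{Sca} E. Scarparo, \emph{Homology of odometers}, Ergodic Theory Dynam. Systems
\textbf{40} (2020).
\bibitem{SWW} A. Sims, B. Whitehead and M. F. Whittaker, \emph{Twisted $C^*$-algebras
associated to finitely aligned higher-rank graphs}, arXiv:1310.7656.
\bibitem{Szy} W. Szyma\'nski, \emph{The range of $K$-invariants for $C^*$-algebras of
infinite graphs}, Indiana Univ. Math. J. \textbf{51} (2002), 239--249.
\end{thebibliography}

\end{document}
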